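# Stable nonparametric identification and the sample complexity of hidden Markov models with many states

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hidden Markov model with $K$ states is identified if its transition probability matrix is ergodic and of full rank and its state-dependent distributions are distinct. When these distributions are linearly dependent, however, estimation can require exponentially many observations in $K$. We show that this is exceptional, and determine the typical cost. First, for arbitrary separated distributions and any slightly perturbed transition matrix, segments of length $O(\log K)$ identify the parameters stably, and $K^{O(\log K)}$ observations and operations suffice for estimation. If the distributions are spread over $d$ dimensions, the exponent falls to $O(\log K/\log d)$. Second, perturbing the distributions instead, in at least $\log^2K$ dimensions, gives the same bound for every well-conditioned chain, with no sparsity assumption. Third, the exponent is optimal. For Gaussian perturbations of size $\tau/K$ and observations with $d$ values, the threshold is $(K/\tau^2)^{(2+o(1))\log K/\log d}$, and a moment estimator attains it.

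## 1. Introduction

Let $(X_t)$ be an unobserved Markov chain on $\{1,\dots,K\}$, $K\ge2$, with transition probability matrix $\Gamma=(\alpha_{k,l})$. In a hidden Markov model one observes variables $Y_t$ with values in $\mathcal S\subset\mathbb R^q$. Given the chain they are independent, and $Y_t$ has distribution function $F_k$ when $X_t=k$. We impose no parametric form on the state-dependent distributions $F_k$, and write $\vartheta=(\Gamma,F_1,\dots,F_K)$. Throughout, $K$ is known and the chain is stationary with distribution $\pi$.

Alexandrovich, Holzmann & Leister (2016) proved that $2K+1$ consecutive observations identify $\vartheta$ if $\Gamma$ is ergodic and of full rank and the $F_k$ are distinct. They do not need linear independence, which must fail when, for instance, a categorical series has more states than categories. Their theorem leaves open how much data is required. The rates of De Castro et al. (2016) and Lehéricy (2018) assume linear independence, and without it the sample size can be exponential in $K$; see Example 1.

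We answer this question in the sense of smoothed analysis (Spielman & Teng, 2004): the parameters are arbitrary up to a random perturbation, which may be polynomially small in $K$. Let $d$ be the number of dimensions over which the $F_k$ are spread. Our first main result is that, after a perturbation of $\Gamma$ alone, $2\log_dK+O(1)$ observations identify $\vartheta$ with a Lipschitz constant $K^{O(\log_dK)}$. Distinctness of the $F_k$ already gives $d=2$. Our second result leaves $\Gamma$ unperturbed and perturbs the $F_k$. Both lead to estimators whose sample size and running time are polynomial if $d$ is a power of $K$, and quasi-polynomial otherwise. Our third result is a matching lower bound, with the exact constant in the exponent for Gaussian perturbations. For binary observations and a dense random transition matrix, the threshold is $K^{(2+o(1))\log_2K}$.

These results compare with earlier work as follows. Gassiat et al. (2016) identify linearly independent $F_k$ from three observations. For generic parameters and $d$ possible values, Allman et al. (2009) use segments of length about $K^{1/(d-1)}$ for fixed $d$, and Huang et al. (2016) reduce this to $O(\log_dK)$. Both work with exact probabilities. The quantitative theorem of Bhaskara, Charikar & Vijayaraghavan (2014) needs segments of length at least of order $K/d$. Other quantitative aspects of identification are studied by Abraham et al. (2023), for two states, and by Pham et al. (2026).

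The closest papers are Sharan et al. (2017) and Bhaskara et al. (2019). The former obtains polynomial bounds for sparse $\Gamma$ without short cycles and random sparse $F_k$. It also shows that polynomially many samples do not suffice for walks on dense random graphs. It asks whether the randomness of the $F_k$ can be replaced by a structural condition, and how far the conditions on $\Gamma$ are needed. Theorem 1 addresses the first question, for perturbed $\Gamma$, and Theorem 3 the second. Bhaskara et al. (2019) obtain polynomial time for perturbed state-dependent means when $d$ is a power of $K$ and $\Gamma$ is sparse. Theorem 3 has no sparsity condition and allows logarithmic $d$. We know of no earlier subexponential bound for parameter estimation with dense $\Gamma$ and fixed $d$.

## 2. Nonparametric identification

Write $1_K$ for the vector of ones, $\|\cdot\|$ for the Euclidean or operator norm, $s_K(M)$ for the $K$th singular value of $M$, and $F_k(h)=\int h\,dF_k$. The letter $c$ denotes positive absolute constants, which may change, and $\eta\in(0,1)$ is arbitrary. Parameters are compared by

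$$\Delta(\vartheta,\tilde\vartheta)=\min\,\max_k\Big\{\sum_l|\alpha_{k,l}-\tilde\alpha_{k,l}|+\sup_y|F_k(y)-\tilde F_k(y)|\Big\},$$

where the minimum is over relabellings of the states. We write $\mathrm{TV}_m(\vartheta,\tilde\vartheta)$ for the total variation distance between the laws of $m$ consecutive observations.

Fix known test functions $h_1,\dots,h_d,h_*:\mathcal S\to[-1,1]$, with $d\ge2$ and $h_1=1$. Put $\theta_{k,j}=F_k(h_j)$ and $\theta_k=(\theta_{k,1},\dots,\theta_{k,d})^\top$. If $\mathcal S=\{1,\dots,d\}$, one may take $h_j=1_{\{j\}}$ for $j\ge2$.

**Assumption 1.** For some $\delta_*\in(0,1]$, $|F_k(h_*)-F_l(h_*)|\ge\delta_*$ whenever $k\ne l$.

**Assumption 2.** For some $\delta\in(0,1]$ and every unit vector $a\in\mathbb R^d$, at least $K/2$ states satisfy $|a^\top\theta_k|\ge\delta$.

Assumption 1 quantifies distinctness. For distinct $F_k$, a generic linear combination of finitely many indicators serves as $h_*$.

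Assumption 1 implies Assumption 2 with $d=2$, $h_2=h_*$ and $\delta=\delta_*/4$. Indeed, if two states had $|a^\top\theta_k|<\delta_*/4$, then $|a_2|<1/2$, whence $|a^\top\theta_k|>1/3$ for all $k$, a contradiction. For $d\le K/2$, Assumption 2 also holds if any $d$ of the $\theta_k$ form a matrix with least singular value at least $\delta\sqrt d$, which is a Kruskal rank condition.

Our notion of perturbation is a version of the bounded density model of Beier & Vöcking (2006). Let $\sigma\in(0,1]$. A random vector $\xi$ is *$\sigma$-smooth* if $\mathrm{pr}(\xi\in A)\le\ell/\sigma$ whenever the Borel set $A$ meets all lines parallel to some coordinate axis in sets of length at most $\ell$. Independent coordinates with densities bounded by $1/\sigma$ have this property.

**Assumption 3.** The entries $\alpha_{k,l}$ $(k\le K,\ l<K)$ of $\Gamma$ form a $\sigma$-smooth vector.

For example, let $\Gamma_0$ be any transition probability matrix, and let $\Gamma_1$ be uniformly distributed over all such matrices. Then $(1-\tau)\Gamma_0+\tau\Gamma_1$ satisfies Assumption 3 with $\sigma=\tau/K$. To see this, note that a free entry of $\Gamma_1$ is, given the others, uniform on an interval whose reciprocal length has mean $K-1$.

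**Theorem 1.** *Let $F_1,\dots,F_K$ be fixed, suppose that Assumptions 1–3 hold, and put $L=\lfloor\log_dK\rfloor+25$. With probability at least $1-\eta$, every stationary $K$-state model $\tilde\vartheta$ satisfies*

$$\Delta(\vartheta,\tilde\vartheta)\le C\;\mathrm{TV}_{2L+2}(\vartheta,\tilde\vartheta),\tag{1}$$

*where $C=\delta_*^{-1}\{K/(\sigma\eta\delta)\}^{cL}$.*

The competitor $\tilde\vartheta$ need satisfy none of the assumptions. Hence (1) applies to any estimator, maximum likelihood included, for which the error in the law of a segment can be bounded.

**Corollary 2.** *Let $F_1,\dots,F_K$ be distinct. For Lebesgue-almost every $\Gamma$, the law of $2\lfloor\log_2K\rfloor+52$ consecutive observations identifies $\vartheta$ among all stationary $K$-state models, up to relabelling.*

For binary observations this length is optimal up to an additive constant, since $\Gamma$ has $K(K-1)$ free entries.

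**Example 1.** The perturbation cannot be omitted. Let $\Gamma=(I+1_K1_K^\top/K)/2$, which has singular values $1$ and $1/2$. Let the observations be binary, with success probabilities $1/2+\cos\{2\pi(k+\phi)/K\}/4$, and compare $\phi=1/8$ with $\phi=3/8$. In both models Assumption 1 holds with $\delta_*=c/K^2$, and their distance $\Delta$ is at least $c/K$.

The first $K-1$ moments of the success probability, under uniform $k$, do not depend on $\phi$. At each step the chain redraws its state with probability $1/2$. Given the redrawing times, the models agree unless $K-1$ consecutive steps pass without a redraw. Thus $\mathrm{TV}_n\le n2^{1-K}$.

**Example 2.** Assumption 2 is typical. Let $d\le K/4$, and let the vectors $(\theta_{k,2},\dots,\theta_{k,d})$ be independent and $\sigma$-smooth. Fix a unit vector $a$ and $\delta<1/8$. If $|a_j|<1/(2d)$ for all $j\ge2$, then $|a^\top\theta_k|>2\delta$. Otherwise $\mathrm{pr}(|a^\top\theta_k|<2\delta)\le8d\delta/\sigma$. A union bound over a $\delta/\sqrt d$-net shows that Assumption 2 fails with probability at most

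$$(3\sqrt d/\delta)^d\,2^K(8d\delta/\sigma)^{K/2}.$$

For $\delta=c\sigma^2/d^3$ this is at most $2^{-K}$.

We next keep $\Gamma$ fixed and perturb the state-dependent distributions.

**Assumption 4.** We have $d\ge2\log_2K+3$, and the numbers $\theta_{k,j}$ $(k\le K,\ 2\le j\le d)$ form a $\sigma$-smooth vector.

Let $D_j=\mathrm{diag}(\theta_{1,j},\dots,\theta_{K,j})$. For a word $w=(j_1,\dots,j_t)$ over $\{1,\dots,d\}$, put $A_w=\Gamma D_{j_1}\cdots\Gamma D_{j_t}$.

**Theorem 3.** *Let $\Gamma$ be any transition probability matrix and suppose that Assumption 4 holds. Let $L$ be the least integer with $\lfloor(d-1)/L\rfloor^L>K$. Each of the following holds with probability at least $1-\eta$.*

*(a) For all row vectors $\mu\in\mathbb R^K$,*

$$\max_{|w|=L}\|\mu A_w\|_1\le\{K/(\sigma\eta)\}^{cL}\max_{|w|=L}|\mu A_w1_K|.$$

*(b) If $\Gamma$ has full rank and $\pi_{\min}=\min_k\pi_k>0$, then (1) holds for every stationary $K$-state model $\tilde\vartheta$, with $C=[dK/\{\sigma\eta\,\pi_{\min}s_K(\Gamma)\}]^{cL}$.*

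Here $L\le\log_2K+1$, and $L=O(\log_dK)$ if $\log^2K\le d\le K$. Part (a) requires neither full rank nor mixing. It says that a change of the initial distribution which is nearly invisible in the first $L$ observations has nearly no effect on the hidden state at time $L$ either, and so none on the later observations.

**Example 3.** The lower bound on $d$ is almost necessary. For the matrix $\Gamma$ of Example 1, the $k$th entry of $A_w1_K$ is a polynomial of degree at most $L$ in $\theta_k$, the same for all $k$. These vectors therefore span at most $(L+1)^d$ dimensions, whereas (a) forces them to span $\mathbb R^K$. So $L$ cannot be bounded by a power of $\log K$ if $d=o(\log K/\log\log K)$.

## 3. Nonparametric estimation

### 3.1 A moment estimator

We use the simultaneous diagonalization method of Chang (1996), Mossel & Roch (2006) and Anandkumar et al. (2012), applied to blocks. Let $Q=d^L$. Define random vectors of length $Q$, indexed by $w=(j_1,\dots,j_L)$, by

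$$\Psi_w=\prod_{t=1}^Lh_{j_t}(Y_t),\qquad\Psi^-_w=\prod_{t=1}^Lh_{j_t}(Y_{-t}),\qquad\Psi^+_w=\prod_{t=1}^Lh_{j_t}(Y_{t+1}).$$

Put $H(h)=E\{h(Y_0)\Psi^-\Psi^\top\}$ and $H_+=E\{\Psi^-(\Psi^+)^\top\}$. Let $\hat H(h)$ and $\hat H_+$ be the corresponding averages over $N$ independent segments of length $2L+2$.

Let $U$ and $V$ contain the $K$ leading left and right singular vectors of $\hat H(1)$, and let $v^\top$ be the row of $V$ indexed by $(1,\dots,1)$. Set

$$M(h)=\{U^\top\hat H(1)V\}^{-1}U^\top\hat H(h)V,\qquad M_+=\{U^\top\hat H(1)V\}^{-1}U^\top\hat H_+V.$$

If $\Pi_1,\dots,\Pi_K$ are the rank-one eigenprojections of $M(h_*)$, we define $\hat\vartheta$ by

$$\hat F_k(y)=\mathrm{tr}\{\Pi_kM(1_{(-\infty,y]})\},\qquad\Pi_kM_+\Pi_lv=\hat\alpha_{k,l}\,\Pi_kv.$$

Each $\hat F_k$ is a weighted empirical distribution function. The computation consists of averaging and of linear algebra on $Q\times Q$ matrices, so its cost is $N$ times a polynomial in $Q$ and $K$, up to logarithmic factors.

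**Theorem 4.** *In the setting of Theorem 1, or of Theorem 3(b) with $h_*=h_2$, let $C$ be as stated there and $\varepsilon\in(0,1)$. If $N\ge qC^2/(\varepsilon\eta)^2$, then $\Delta(\hat\vartheta,\vartheta)\le\varepsilon$ with probability at least $1-2\eta$ over parameters and data.*

A single series can be used instead, by spacing the segments a logarithmic multiple of the mixing time apart. Under Assumption 3 the mixing time is polynomial, because with probability at least $1-\eta/2$ all entries of $\Gamma$ are at least $\sigma\eta/(2K^2)$.

### 3.2 The exact exponent

Now let $K\to\infty$, and fix $a>0$.

**Assumption 5.** The set $\mathcal S$ has $d=K^{o(1)}$ elements, and $F_k\{y\}\le4F_l\{y\}$ for all $k,l,y$.

Let $G$ have independent standard normal entries, put $P=I-1_K1_K^\top/K$, and consider

$$\Gamma=\Gamma_0+\frac\tau KPGP,\qquad K^{-a}\le\tau\le\frac1{\log K}.\tag{2}$$

Here $\Gamma_0$ is doubly stochastic with entries at least $1/(2K)$. With probability tending to one, $\Gamma$ is doubly stochastic with entries at least $1/(4K)$. Define

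$$n_*=(K/\tau^2)^{2\log K/\log d}.$$

**Theorem 5.** *Suppose that Assumption 5 holds, and fix $\epsilon\in(0,1)$ and $b>0$.*

*(a) Let Assumptions 1 and 2 hold with $d$ test functions, $\delta_*\ge K^{-a}$ and $\delta=K^{-o(1)}$. For every $\Gamma_0$ in (2), the estimator $\hat\vartheta$, computed from one series of length $n_*^{1+\epsilon}$, satisfies $\mathrm{pr}\{\Delta(\hat\vartheta,\vartheta)\le K^{-b}\}\to1$.*

*(b) Let $\Gamma_0=1_K1_K^\top/K$ in (2). Every estimator $\check\vartheta$ based on independent series of total length at most $n_*^{1-\epsilon}$ satisfies $\mathrm{pr}\{\Delta(\check\vartheta,\vartheta)\le\tau/20\}\to0$, even if the $F_k$ are known. The same holds, with $\tau=1$, if $\Gamma$ is uniformly distributed over all transition probability matrices.*

The hypotheses on the $F_k$ are compatible. Let $F_k$ mix the uniform distribution on $\mathcal S$ with an independent uniformly random probability vector, the latter having weight $1/d$. By Example 2, all hypotheses then hold with probability tending to one, for large enough $a$.

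A uniformly distributed $\Gamma$ satisfies Assumption 3. Thus the order $\log_dK$ of the exponent in Theorem 1 is optimal, and polynomial sample size is attainable when $d$ is a power of $K$ but not when $d=K^{o(1)}$.

## 4. Discussion

The cost of linear dependence among the state-dependent distributions is exponential in $K$ at worst, but is $K^{\Theta(\log K/\log d)}$ once the parameters are slightly perturbed. In the setting of Theorem 5 a moment estimator attains the optimal exponent, so maximizing the likelihood cannot improve on it at this scale.

The constant $2$ is proved to be attainable only for the Gaussian model (2). For uniformly distributed $\Gamma$ we have the lower bound with constant $2$ and an upper bound with a larger one. Our bounds grow like a power of $1/\eta$, whereas Bhaskara et al. (2019) obtain exponentially small failure probabilities for sparse $\Gamma$. Special structure can make estimation easier, as the results of Sharan et al. (2017) show. We have not optimized the absolute constants, and make no claim about performance for moderate $K$.

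## Appendix: Proofs

### A.1 Two preparatory lemmas

The first lemma adapts Kane's (2012) strong anti-concentration principle to smooth vectors. Gaussian versions of the bound on higher derivatives appear in Kane's appendix to O'Donnell et al. (2021) and in Kelley & Meka (2022).

**Lemma 1.** *Let $\xi\in\mathbb R^m$ be $\sigma$-smooth, let $p$ be a real polynomial of degree at most $r\ge1$, and put $\rho=\sigma\eta/(64m^2r^4)$. With probability at least $1-\eta$,*

$$\max_i|\partial_ip(\xi)|\le|p(\xi)|/\rho,\qquad\sup_{\|z-\xi\|_\infty\le\rho}|p(z)-p(\xi)|\le|p(\xi)|/3.$$

*Proof.* Let $f$ be a nonzero vector-valued polynomial of degree at most $r$ in one variable. Outside a set of length $4rh$, a real point $s$ is at distance at least $h$ from all complex roots of $\|f\|^2$. For such $s$ and $|u|\le h/(2r)$, factorization gives

$$\|f(s+u)\|^2\le\{1+1/(2r)\}^{2r}\|f(s)\|^2\le4\|f(s)\|^2.$$

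Bernstein's inequality at the midpoint of this interval gives $\|f'(s)\|\le4r^2\|f(s)\|/h$.

Let $f_k$ be the vector of all ordered partial derivatives of $p$ of order $k$. Apply the preceding bound to $f_0,\dots,f_{r-1}$ along each coordinate, with $h=\sigma\eta/(4mr^2)$. With probability at least $1-\eta$ we obtain $\|\partial_if_k(\xi)\|\le\|f_k(\xi)\|/(4m\rho)$ for all $i$ and $k$. The case $k=0$ gives the first claim. Further, $\|f_k(\xi)\|\le(4\sqrt m\rho)^{-k}|p(\xi)|$. Taylor's formula therefore bounds the supremum by $(e^{1/4}-1)|p(\xi)|$. ∎

Define $K\times Q$ matrices $R=R(\Gamma)$ and $B=B(\Gamma)$ with columns

$$R_w=A_w1_K,\qquad B_w=\Gamma^\top D_{j_1}\cdots\Gamma^\top D_{j_L}\pi^\top.$$

By the Markov property,

$$H(h)=B^\top\mathrm{diag}\{F_k(h)\}R,\qquad H_+=B^\top\Gamma R.\tag{3}$$

If $\pi>0$, let $\Gamma^{\rm rev}=\mathrm{diag}(\pi)^{-1}\Gamma^\top\mathrm{diag}(\pi)$ be the time reversal. Then $B(\Gamma)=\mathrm{diag}(\pi)R(\Gamma^{\rm rev})$.

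**Lemma 2.** *Suppose that Assumption 1 holds and $\gamma=s_K(B)s_K(R)>0$. Put $C=(KQ)^c/(\gamma\delta_*)$. Then (1) holds for every stationary $K$-state model. Moreover, $\Delta(\hat\vartheta,\vartheta)\le\varepsilon$ with probability at least $1-\eta$ if $N\ge qC^2/(\varepsilon\eta)^2$.*

*Proof.* Let $e$ bound the operator-norm errors of $\hat H(1)$, $\hat H(h_*)$, $\hat H_+$ and all $\hat H(1_{(-\infty,y]})$. We first show that, with $C_0=(KQ)^c/(\gamma\delta_*)$,

$$\Delta(\hat\vartheta,\vartheta)\le C_0e\qquad\text{whenever }C_0e\le1.\tag{4}$$

Since $H(1)$ has rank $K$, we have $\|H(1)(I-VV^\top)\|\le2e$. Hence

$$\|R(I-VV^\top)\|\le2e/s_K(B)\le s_K(R)/2.$$

Thus $S=RV$ has $s_K(S)\ge s_K(R)/2$, and likewise $s_K(BU)\ge s_K(B)/2$.

Put $\zeta=4e/\gamma$. Each matrix in (3) has the form $B^\top XR$. Its estimate, multiplied by $U^\top$ and $V$, equals $(BU)^\top(X+E)S$ with $\|E\|\le\zeta$. Consequently

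$$\|SM(h)S^{-1}-\mathrm{diag}\{F_k(h)\}\|\le4\zeta,\qquad\|SM_+S^{-1}-\Gamma\|\le4\sqrt K\zeta$$

for the functions $h$ in use. Also $\|Sv-1_K\|\le2e/s_K(B)\le\sqrt Q\zeta$, because the column of $R$ indexed by $(1,\dots,1)$ is $1_K$.

Integrate the resolvent around circles of radius $\delta_*/2$ centred at the $F_k(h_*)$. This shows that $M(h_*)$ has one simple real eigenvalue in each circle, and that

$$\|S\Pi_kS^{-1}-e_ke_k^\top\|\le16\zeta/\delta_*,$$

where $e_k$ is the $k$th unit vector. Now conjugate the equations defining $\hat\vartheta$ by $S$, and take the $k$th coordinate in the equation for $\hat\alpha_{k,l}$. This gives (4).

For (1), use the exact moments of $\tilde\vartheta$ as estimates, so that $e=2Q\,\mathrm{TV}_{2L+2}$ is admissible. If $C_0e\le1$, the matrices $B$ and $R$ of $\tilde\vartheta$ have rank $K$ and $M(h_*)$ has simple eigenvalues. By (3), the procedure then returns exactly $\tilde\vartheta$, and (4) applies. If $C_0e>1$, use $\Delta\le3$.

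For sample averages, the Vapnik–Chervonenkis bound for orthants gives an expected error of at most $c(q/N)^{1/2}$ in each entry, uniformly in $y$ (Vershynin, 2018, Ch. 8). Markov's inequality and (4) finish the proof, after enlarging $c$. ∎

### A.2 Perturbed transition matrices

We first treat Gaussian perturbations. The proof reveals the Gaussian matrix one subspace at a time, a conditioning device familiar from Bolthausen (2014). It also uses standard net and leave-one-out bounds for singular values.

**Lemma 3.** *Let $\Gamma$ be a transition probability matrix with stationary distribution $\pi$. Let Assumption 2 hold, and let $L$ be as in Theorem 1. For $0<\rho\le K^{-1/2}$ put*

$$\Gamma^*=\Gamma+\rho(I-1_K\pi)GP,\qquad g=\|\Gamma\|+4\rho\sqrt K\|I-1_K\pi\|.$$

*Then $\Gamma^*1_K=1_K$ and $\pi\Gamma^*=\pi$. With probability at least $1-1/K$, we have $\|G\|\le4\sqrt K$ and*

$$s_K\{R(\Gamma^*)\}\ge\Big(\frac{\rho\delta\sqrt K}g\Big)^{\log_dK}\Big(\frac{\rho\delta}{Kg}\Big)^c.$$

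*Proof.* The identities are immediate. The bound $\|G\|\le4\sqrt K$ fails with probability at most $e^{-2K}$, and it implies $\|\Gamma^*\|\le g$.

*Step 1: the construction.* Let $Z_t$ have columns $D_{j_1}\Gamma^*D_{j_2}\cdots\Gamma^*D_{j_t}1_K$. Then $R(\Gamma^*)=\Gamma^*Z_L$. Since $D_1=I$ and $\Gamma^*1_K=1_K$, the matrix $Z_t$ is a submatrix of $Z_{t+1}$.

We construct increasing subspaces $W_t$ and numbers $C_t$ such that each unit vector of $W_t$ equals $Z_tx$ for some $x$ with $\|x\|\le C_t$. Start with $W_0=\mathrm{span}(1_K)$ and $W_1=\mathrm{span}(D_11_K,\dots,D_d1_K)$. By Assumption 2, $\dim W_1=d$, and we may take $C_1=1/\delta$.

Let $m_t=\dim W_t-\dim W_{t-1}$. Choose $m\le m_t$ orthonormal vectors $n_1,\dots,n_m$ in $W_t\cap W_{t-1}^\perp$, and let $W_{t+1}$ be the sum of $W_t$ and the range of a map $\Phi$, as follows.

- While $m_t<K/24$, make a *growth step*. Take $m=\min\{m_t,\lfloor K/(12d)\rfloor\}$ and $\Phi a=\sum_{i,j}a_{i,j}D_j\Gamma^*n_i$.
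- Afterwards, make *filling steps* until $W_t=\mathbb R^K$. Take $m=\min(m_t,K-\dim W_t)$ and $\Phi a=\sum_ia_i\Gamma^*n_i$.

Call a step successful at level $r\le1$ if $\mathrm{dist}(\Phi a,W_t)\ge r\|a\|$ for all $a$. In that case a unit vector of $W_{t+1}$ is $y+\Phi a$ with $y\in W_t$, $\|a\|\le1/r$ and $\|y\|\le1+\sqrt dg/r$. Representing $y$ and the vectors $\sum_ia_{i,j}n_i$ by $Z_t$, we see that we may take

$$C_{t+1}=3\sqrt d\,g\,C_t/r.\tag{5}$$

Suppose that all steps succeed. A growth step with $m<m_t$ gives $m_{t+1}\ge K/24$, and so is the last one. Hence every growth step starts from $\dim W_t=d^t\le2m_t<K/12$. There are at most $\log_dK$ growth steps, and their values of $dm$ sum to at most $K/4$. There are at most $24$ filling steps. Thus $\mathbb R^K$ is reached at some $t\le L$.

*Step 2: probability of success.* The construction up to $W_t$ uses $G$ only on vectors in $W_{t-1}$. Given this information, $Gn_1,\dots,Gn_m$ are independent standard normal vectors. Since $D_j1_K\in W_t$,

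$$D_j\Gamma^*n_i\equiv D_j\Gamma n_i+\rho D_jGn_i\pmod{W_t}.$$

Consider a growth step and a fixed unit vector $a$, with rows $a_i\in\mathbb R^d$. Modulo $W_t$, the vector $\Phi a$ is normal with independent coordinates of variances $\rho^2\sum_i(a_i^\top\theta_k)^2$. The numbers

$$p_k=\sum_i\|a_i\|^2\,1\{|a_i^\top\theta_k|\ge\delta\|a_i\|\}$$

lie in $[0,1]$ and have average at least $1/2$. So at least $K/3$ of them are at least $1/4$, and the corresponding variances are at least $\rho^2\delta^2/4$.

There is a subspace of dimension $\nu=\lceil K/4\rceil$ which is supported on these coordinates and orthogonal to $W_t$. Project on it, and bound the normal density by its maximum. With $\beta=\rho\delta\sqrt K$ this gives

$$\mathrm{pr}\{\mathrm{dist}(\Phi a,W_t)\le2r\}\le(14r/\beta)^\nu.$$

The unit sphere has an $r/(\sqrt dg)$-net with at most $(3\sqrt dg/r)^{dm}$ points. Put $\kappa=dm/\nu\le1/3$ and $\lambda=\sqrt dg/\beta\ge1$, and choose $r=c_0\beta\lambda^{-2\kappa}$ with $c_0=10^{-5}$. The probability that the step fails while $\|\Gamma^*\|\le g$ is then at most

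$$\big(14\cdot3^\kappa c_0^{1-\kappa}\lambda^{2\kappa^2-\kappa}\big)^\nu\le e^{-K}.$$

The values of $\kappa$ over all growth steps sum to at most one.

Now consider a filling step. After projection on $W_t^\perp$, each column of $\Phi$ is within distance $u$ of the span of the other columns with probability at most $u/\rho$. The filling steps use at most $K$ columns in all. Taking $u=\rho/(4K^2)$, they all succeed at level $r_0=u/\sqrt K$, except with probability $1/(4K)$.

Finally, apply the same argument unconditionally to an orthonormal basis of $W_0^\perp$, with $W_0$ in place of $W_t$. Except with probability $1/(4K)$, every unit vector is $\Gamma^*x$ with $\|x\|\le3g/r_0$. That is, $s_K(\Gamma^*)\ge r_0/(3g)$.

*Step 3: conclusion.* Growth steps occur only if $K>24$, so the failure probabilities sum to at most $1/K$. By (5),

$$s_K\{R(\Gamma^*)\}^{-1}\le\delta^{-1}\Big(\frac{3\sqrt dg}{c_0\beta}\Big)^{\log_dK}\lambda^2\Big(\frac{3\sqrt dg}{r_0}\Big)^{25}.$$

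Since $(3\sqrt d/c_0)^{\log_dK}\le K^c$ and $d\le K$, the lemma follows. ∎

**Proof of Theorem 1.** Lemma 3 provides well-conditioned matrices near every $\Gamma$. We use Lemma 1 to transfer their conditioning to the random $\Gamma$ itself.

Except with probability $\eta/2$, all entries of $\Gamma$ are at least $\alpha_0=\sigma\eta/(2K^2)$, and then $\pi_{\min}\ge\alpha_0$. For positive $\Gamma$, the vector $\pi$ is proportional to the principal minors of $I-\Gamma$ of order $K-1$. Hence

$$\varphi_R=\mathrm{tr}\{(RR^\top)^{-1}\},\qquad\varphi_B=\mathrm{tr}\{(BB^\top)^{-1}\}$$

are ratios of polynomials of degree at most $2K(K+L)$ in the free entries of $\Gamma$.

Apply Lemma 1 to these four polynomials. Except with probability $\eta/2$, each changes by at most one third of its value on the cube of radius $\rho_0=(\sigma\eta/K)^c$ around $\Gamma$. We may take $\rho_0<\alpha_0/K$, so that the cube consists of positive transition probability matrices. On this event, any point of the cube at which $\varphi_R$ is finite gives a bound for $\varphi_R(\Gamma)$ up to a factor $2$. The same is true of $\varphi_B$.

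Fix such a $\Gamma$, and apply Lemma 3 with $\rho=\rho_0\alpha_0/(8K)$, so that $g\le2\sqrt K$. It yields a matrix $\Gamma^*$ with $\|\Gamma^*-\Gamma\|\le\rho_0\alpha_0$ and

$$s_K\{R(\Gamma^*)\}\ge\gamma_0=(\sigma\eta\delta/K)^{cL}.$$

Thus $s_K(R)^{-2}\le\varphi_R(\Gamma)\le2K\gamma_0^{-2}$.

Next apply Lemma 3 to $\Gamma^{\rm rev}$, and reverse the resulting matrix with respect to $\pi$. The outcome $\Gamma^{**}$ has unit row sums, has stationary distribution $\pi$, and lies in the cube. It satisfies $s_K\{B(\Gamma^{**})\}\ge\alpha_0\gamma_0$. Hence $s_K(B)^{-2}\le2K(\alpha_0\gamma_0)^{-2}$. Since $Q\le K^{26}$, Lemma 2 completes the proof. ∎

**Proof of Corollary 2.** Apply Theorem 1 with $d=2$ to uniformly distributed $\Gamma$, and let $\eta\to0$. ∎

### A.3 Perturbed state-dependent distributions

**Proof of Theorem 3.** As in Bhaskara, Charikar, Moitra & Vijayaraghavan (2014), we split the coordinates into groups. We then differentiate a linear relation among more than $K$ columns of $R$.

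Let $b$ be the least integer with $b^L>K$. Then $b\le K+1$ and $b^L\le2^LK\le2K^2$. Choose disjoint sets $J_1,\dots,J_L\subset\{2,\dots,d\}$ of size $b$, and define block matrices by

$$R_L=1_K,\qquad R_{t-1}=[\Gamma D_jR_t]_{j\in J_t}.$$

Regard the $\theta_{k,j}$, $j\in\bigcup_tJ_t$, as indeterminates. The matrix $R_0$ has more columns than rows. By Cramer's rule there is a nonzero polynomial vector $u$, of degree at most $KL$, with $R_0u=0$ identically. For $w\in J_1\times\dots\times J_t$, let $u^w$ be the block of $u$ whose indices begin with $w$, and put $f^w=R_tu^w$.

The entries of all the $f^w$ form a family of at most $4K^3$ polynomials, which includes the entries of $u$. By Lemma 1, with probability at least $1-\eta$ every member $p$ satisfies

$$|\partial p|\le\Lambda|p|,\qquad\Lambda=K^c/(\sigma\eta),$$

at the realized point, for all first partial derivatives $\partial$. On the same event $u\ne0$ at that point, since otherwise $u$ would vanish on a cube.

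Let $(j_1,\dots,j_L)$ index an entry of $u$ of largest modulus, and call this modulus $u_*>0$. Write $u_t$ and $f_t$ for $u^w$ and $f^w$ with $w=(j_1,\dots,j_t)$. Then $f_0=0$ and $f_L=\pm u_*1_K$.

Differentiate $f_{t-1}=R_{t-1}u_{t-1}$ with respect to $\theta_{k,j_t}$. This variable does not occur in $R_t$, so

$$\partial f_{t-1}=f_t(k)\,\Gamma e_k+R_{t-1}\,\partial u_{t-1}.\tag{6}$$

Fix $\mu$. With words ranging over the whole of $\{1,\dots,d\}$, put

$$\omega=\max_{|w|=L}|\mu A_w1_K|,\qquad E_t=\max_{|w|=t}\sum_k|(\mu A_w)_k\,f_t(k)|.$$

If $|w|=t-1$, all entries of $\mu A_wR_{t-1}$ are bounded by $\omega$. Multiplying (6) by $\mu A_w$ therefore gives

$$|(\mu A_w\Gamma)_k\,f_t(k)|\le\Lambda E_{t-1}+\Lambda b^Lu_*\omega.$$

The entries of each $D_j$ are bounded by one, so $E_t\le K\Lambda(E_{t-1}+b^Lu_*\omega)$. Since $E_0=0$,

$$u_*\max_{|w|=L}\|\mu A_w\|_1=E_L\le L(K\Lambda)^Lb^Lu_*\omega.$$

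This proves (a).

For (b), let $C_1$ be the constant in (a), with $\eta/3$ in place of $\eta$. Taking $w=(1,\dots,1)$ on the left of (a) gives $s_K(R)\ge s_K(\Gamma^L)/C_1$. Applying this also to $\Gamma^{\rm rev}$, we get

$$s_K(R)\ge s_K(\Gamma)^L/C_1,\qquad s_K(B)\ge\pi_{\min}^2s_K(\Gamma)^L/C_1.$$

By smoothness, Assumption 1 holds for $h_*=h_2$ and $\delta_*=\sigma\eta/(3K^2)$, except with probability $\eta/3$. Now apply Lemma 2. ∎

### A.4 Upper and lower bounds for estimation

**Proof of Theorem 4.** Combine the bounds on $s_K(R)$ and $s_K(B)$ from the proofs of Theorems 1 and 3 with the last assertion of Lemma 2. ∎

**Proof of Theorem 5(a).** Apply Lemma 3 to $\Gamma_0$ and to $\Gamma_0^\top$, with uniform $\pi$ and $\rho=\tau/K$. Then $g\le2$ for large $K$, and $B(\Gamma)=R(\Gamma^\top)/K$. With probability tending to one,

$$s_K(B)s_K(R)\ge(\tau^2\delta^2/K)^{\log_dK}K^{-O(1)}=n_*^{-1/2-o(1)}.$$

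By Lemma 2 with $\varepsilon=K^{-b}$ and $\eta=1/K$, it suffices to have $N=n_*^{1+o(1)}$ independent segments.

All entries of $\Gamma$ are at least $1/(4K)$, so the chain regenerates with probability $1/4$ at each step. Segments separated by $c\log(NK)$ steps are therefore within total variation $1/K$ of independent ones. ∎

**Proof of Theorem 5(b).** As in Sharan et al. (2017), the idea is that a process with short memory has too few effective parameters to reveal $\Gamma$. We quantify both the memory and the count.

*Step 1: properties of the two priors.* Put $E=\Gamma-1_K1_K^\top/K$. With probability tending to one,

$$\|E\|\le\kappa=c\tau(\log K/K)^{1/2}.\tag{7}$$

For (2) this follows from $\|G\|\le4\sqrt K$. A uniformly distributed $\Gamma$ is obtained by normalizing the rows of a matrix $\Xi$ of independent standard exponentials. With probability tending to one, the row sums are $K\{1+O((\log K/K)^{1/2})\}$. Also $\|\Xi-1_K1_K^\top\|\le3\sqrt K$, because a square matrix of independent, identically distributed standardized entries with finite fourth moment has norm $(2+o(1))\sqrt K$ (Yin et al., 1988). These two facts give (7).

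Next, for every fixed matrix $(a_{k,l})$ and large $K$,

$$\mathrm{pr}\Big(\sum_{k,l}|\alpha_{k,l}-a_{k,l}|\le K\tau/20\Big)\le e^{-K^2/8}.\tag{8}$$

Under (2), the sum multiplied by $K/\tau$ is a $K$-Lipschitz function of $G$ with mean at least $0.6K^2$. So (8) follows from Gaussian concentration. For the uniform prior, the $m=K(K-1)$ free entries have density at most $(K-1)^m$. An $\ell_1$-ball of radius $K/20$ has volume at most $\{eK/(10m)\}^m$. The product is $(e/10)^m$, which again gives (8).

*Step 2: short memory.* Suppose that (7) holds and $K$ is large. On observing $y$, the predictive distribution $\nu$ of the hidden state becomes

$$\phi_y(\nu)\Gamma=1_K^\top/K+\phi_y(\nu)E,\qquad\phi_y(\nu)_k=\frac{\nu_kF_k\{y\}}{\sum_l\nu_lF_l\{y\}}.$$

By Assumption 5, $\|\phi_y(\nu)\|\le4\|\nu\|$. Hence the set of probability vectors with $\|\nu\|\le2K^{-1/2}$ is invariant under the update, and it contains $\pi$. On this set,

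$$\|\phi_y(\nu)-\phi_y(\nu')\|\le4\|\nu-\nu'\|+4\|\phi_y(\nu')\|\,\|\nu-\nu'\|_1\le36\|\nu-\nu'\|.$$

Each update thus contracts distances by the factor $36\kappa$.

It follows that the predictive distributions given the whole past and given only the last $\ell$ observations differ by at most $4(36\kappa)^\ell$ in $\ell_1$. The likelihood ratio of the two resulting forecasts of the next observation differs from one by at most $16(36\kappa)^\ell$. By the chain rule, the Kullback–Leibler divergence between the law of the $n$ observations and its Markov approximation of order $\ell$ is at most

$$256\,n\,(36\kappa)^{2\ell}.\tag{9}$$

Let $\ell$ be the largest integer with $d^{\ell+1}\le K^2/\log^3K$. Then $\ell=(2-o(1))\log_dK$ and $(36\kappa)^{2\ell}=n_*^{-1+o(1)}$. For $n\le n_*^{1-\epsilon}$, the bound (9) tends to zero.

*Step 3: counting.* The Markov approximation is specified by at most $2d^{\ell+1}$ conditional probabilities. Round each conditional distribution to one whose entries are multiples of $1/(ndK)$. This changes the law of the data by at most $1/K$ in total variation.

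Hence there is a fixed family $\mathcal Q$ of laws such that, whenever (7) holds, the law of the data is within $o(1)$ of a member of $\mathcal Q$. Since $\log n=O(\log^2K)$,

$$\log|\mathcal Q|\le2d^{\ell+1}\log(ndK+1)=o(K^2).$$

Replace the law of the data by this member, and bound it by the sum of all members of $\mathcal Q$. That sum does not depend on $\Gamma$, so (8) applies for each value of the data and each relabelling. We obtain

$$\mathrm{pr}\{\Delta(\check\vartheta,\vartheta)\le\tau/20\}\le o(1)+|\mathcal Q|\,K!\,e^{-K^2/8}\to0.\qquad∎$$
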